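# Doubly dispersive nonlocal wave equations with derivative loss: global well-posedness and the sharp condition on the orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Babaoglu, Erbay and Erkip proved global existence for the defocusing equation $u_{tt}-Lu_{xx}=B(g(u))_{xx}$, with $L$ and $B$ of orders $\rho$ and $-r$, when $\rho+r>1$ and $r+\rho/2\ge1$. We replace the second condition by $2\rho+3r\ge3$, with no regularity assumption on the symbols. This condition is optimal for well-posedness at all regularities from the energy space upwards, even among elliptic symbols of Hörmander type. For classical symbols we remove the second condition altogether, and for polynomial $g$ we also reach the line $\rho+r=1$, $0<\rho<1$.

## 1. Introduction and results

We study real solutions of
$$u_{tt}-Lu_{xx}=B(g(u))_{xx},\qquad x\in\mathbb R.\tag{1}$$
Here $g\in C^\infty(\mathbb R)$, $g(0)=0$, and $G(u)=\int_0^ug$. The Fourier multipliers $L,B$ have even measurable symbols satisfying
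$$c\langle\xi\rangle^{\rho}\le l(\xi)\le C\langle\xi\rangle^{\rho},\qquad 0<b(\xi)\le C\langle\xi\rangle^{-r},\qquad \rho,r\ge0.\tag{2}$$

### Previous results

Babaoglu, Erbay and Erkip [1, §6] proved local well-posedness with $u\in H^s$, $s>1/2$, when
$$r+\rho/2\ge1.$$
They proved global existence for finite-energy data when, in addition, $\rho+r>1$ and $G\ge0$. The displayed condition says that Duhamel's formula loses no derivatives.

Erbay, Erbay and Erkip obtained potential-well thresholds [2], and studied travelling waves and extended the local theorem to negative $\rho$ [3]. These results also concern the case without derivative loss. In [4] they allowed a loss for the family $L=B$ and obtained small smooth solutions on long finite time intervals. That family meets (2) only at $\rho=r=0$. I know of no earlier global well-posedness theorem for the class (1)–(2) with $r+\rho/2<1$.

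### Setting

From now on **we assume $0<r+\rho/2<1$**, so every result below lies outside the range of [1]. Put
$$\sigma=\frac{\rho+r}2,\qquad \alpha=1+\frac\rho2,\qquad \delta=\alpha-2\sigma=1-r-\frac\rho2,\qquad s_*=\frac12+\delta .$$
Then $\sigma>0$, $1\le\alpha<2$ and $0<\delta<1$.

We identify multipliers with their symbols. Set $\omega=|\xi|\sqrt l$, $\beta=\sqrt{b/l}$ and $z=\beta^{-1}(u+i\omega^{-1}u_t)$. Equation (1) becomes
$$iz_t=\omega z+\omega\beta\, g(u),\qquad u=\beta\operatorname{Re}z,\qquad u_t=\omega\beta\operatorname{Im}z.\tag{3}$$
Let $X^s=H^{s-\sigma}(\mathbb R;\mathbb C)$, with norm $|z|_s$. Then $\|u\|_{H^s}\lesssim|z|_s$. If $B$ is elliptic, that is, $b\simeq\langle\xi\rangle^{-r}$, then
$$|z|_s\simeq\|u\|_{H^s}+\||D|^{-1}u_t\|_{H^{s-\rho/2}},$$
which is the phase space of [3]. In all cases the energy of [1] is
$$E=|z|_\sigma^2+2\int G(u)\,dx,$$
so $X^\sigma$ is the energy space.

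*Locally well-posed in $X^s$* means the following. For data in any ball of $X^s$ there are solutions in $C([-T,T];X^s)$, for some $T>0$. They are unique in that class and depend continuously on the data. *Globally well-posed* means that $T$ is arbitrary.

Some statements use a convexity condition:

**(D)** For large $\xi$, the function $\omega$ is $C^2$ and $\omega''(\xi)\ge c\,\xi^{\alpha-2}$.

It holds if $\rho>0$ and $\partial_\xi^j(l-c_0\xi^\rho)=o(\xi^{\rho-j})$ as $\xi\to\infty$, for $j=0,1,2$ and some $c_0>0$. In particular it holds for classical elliptic symbols of positive order. It places no condition on $b$.

### New results

Call $s$ *admissible* if either

- **(A)** $s\ge s_*$, or
- **(B)** $s>1/2$, $\rho+r\ge1$, and (D) holds.

**Theorem 1.** If $s$ is admissible, (1) is locally well-posed in $X^s$. The solution continues as long as $|z|_\nu$ stays bounded for some admissible $\nu\le s$.

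**Theorem 2.** Let $G\ge0$. Then (1) is globally well-posed in $X^s$, and $E$ is conserved, in each of the following cases:

- (a) $\rho+r>1$, $2\rho+3r\ge3$, and $s\ge\sigma$;
- (b) $\rho+r>1$, (D) holds, and $s\ge\sigma$;
- (c) $\rho+r=1$, $0<\rho<1$, (D) holds, $g$ is a polynomial, and $s>1/2$.

**Theorem 3.** Let $g(u)=u+u^2+u^3$, for which $G\ge0$. There are positive even elliptic symbols $l\in S^\rho_{1,0}$ and $b\in S^{-r}_{1,0}$ with the following property. For every $s\in(1/2,s_*)$ with $s\ne\sigma$, there are solutions $z_m\in\bigcap_kC([0,t_m];X^k)$ such that
$$t_m\to0,\qquad |z_m(0)|_s\to0,\qquad |z_m(t_m)|_s\to\infty .$$

Thus the exponent $s_*$ in (A) cannot be lowered. Since $\sigma\ge s_*$ is equivalent to $2\rho+3r\ge3$, we obtain the following.

**Corollary.** Let $\rho+r>1$. Equation (1) is globally well-posed in $X^s$ for all $s\ge\sigma$, all symbols (2), and all $g$ with $G\ge0$, if and only if $2\rho+3r\ge3$.

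For example, when $B=I$, [1] requires $\rho\ge2$. Theorem 2 requires $\rho\ge3/2$ for arbitrary $l$. It requires only $\rho>1$ for the fractional Boussinesq equation $u_{tt}=(u+|D|^\rho u+g(u))_{xx}$.

Theorem 3 asserts norm inflation. We do not decide whether a single smooth solution can blow up for those symbols, or what happens at $s=\sigma<s_*$.

### Methods and notation

We regularize a coefficient differently at each frequency, following Colombini, De Giorgi and Spagnolo [5]. Our energies localize with the perturbed operator, which avoids differentiating $l$ or $b$. Under (D) we use short-time Strichartz estimates as in Koch–Tzvetkov [6], and their bilinear form as in Molinet–Tanaka [7]. Theorem 3 embeds a finite dyadic model of Katz–Pavlović type [8] in (1). The idea of designing multipliers to realize such a model comes from Tao [9].

We write $\|\cdot\|$ for the $L^2$ norm and the operator norm. The letters $J,K,N$ denote dyadic integers in §§2–5. The function $h_K$ is the sharp Fourier restriction of $h$ to $K\le|\xi|<2K$, or to $|\xi|<2$ if $K=1$. The operator $P_\lambda$ is a standard smooth even cutoff, equal to $1$ for $|\xi|\le\lambda$ and to $0$ for $|\xi|\ge2\lambda$. "Spectrum" of a function means Fourier support.

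We use two standard facts for $\nu>1/2$ [10]. Composition with a smooth function vanishing at $0$ is Lipschitz on bounded subsets of $H^\nu$. Also, $H^\nu\cdot H^a\subset H^a$ for $|a|\le\nu$. Note that $\omega\beta$ maps $H^s$ to $X^{s-\delta}$.

## 2. The linear estimate

**Proposition 4.** Let $\nu$ be admissible and $-\nu<a<\nu-\delta$. There is a constant $C_0$, and for each $R$ a time $T_R\in(0,1]$, with the following property. Let $T\le T_R$, and let $z^0,z^1\in C([0,T];X^\nu)$ solve (3) with norms at most $R$. Put
$$z^\theta=(1-\theta)z^0+\theta z^1,\qquad u^\theta=\beta\operatorname{Re}z^\theta,\qquad V=\int_0^1g'(u^\theta)\,d\theta .$$
If $w\in C([0,T];X^a)$ solves
$$iw_t=\omega w+\omega\beta(Vv),\qquad v=\beta\operatorname{Re}w,$$
then $M:=\sup_{[0,T]}|w|_a\le C_0|w(0)|_a$.

The only properties of $\beta$ used are that it is even and $0\le\beta\lesssim\langle\xi\rangle^{-\sigma}$. The constants are therefore uniform when $\beta$ is replaced by $\beta1_{|\xi|\le n}$.

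The proof occupies §§2–4. There we assume only $T\le1$ until the last step of each case, and implicit constants may depend on $R$.

### The energies

Choose $f\in C_c^\infty(0,\infty)$, $0\le f\le1$, and a dyadic constant $\Theta$ as follows. For all large $N$, the function $f(N^{-2\alpha}\omega^2)$ equals $1$ on $N\le|\xi|\le2N$ and vanishes outside $\mathcal A_0$, where
$$\mathcal A_j=\{N/(2^j\Theta)\le|\xi|<2^j\Theta N\}.$$
Let $\Pi_1$ and $\Pi$ be the sharp projections to $\mathcal A_1$ and $\mathcal A_2$. Fix an integer $k\ge1$ with $2k\sigma\ge\delta$. Set $\phi=f^k$, $\psi(\lambda)=\lambda\phi(\lambda)$ and $\kappa=1/(16\Theta)$, and define
$$V^N=\int_0^1g'(P_{\kappa N}u^\theta)\,d\theta .$$
On $\Pi L^2$ consider the bounded self-adjoint operators
$$H_0=N^{-2\alpha}\omega^2,\qquad W=N^{-2\alpha}\Pi\omega\beta V^N\beta\omega\Pi,\qquad H=H_0+W.$$
They preserve real functions, and $\|W\|\lesssim N^{-2\sigma}$.

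Put $y=N^\alpha\omega^{-1}\Pi\operatorname{Re}w$ and $q=\Pi\operatorname{Im}w$. Because of the frequency cutoffs, $y$, $q$ and $W$ are $C^1$ in time. They satisfy
$$y_t=N^\alpha q,\qquad q_t=-N^\alpha Hy-F,$$
where
$$F=\Pi\omega\beta\big[(V-V^N)\Pi v+V(1-\Pi)v\big].$$
The bracket equals $Vv-V^N\Pi v$, so
$$\|F\|\lesssim N^{\sigma+\delta}\big(\|\Pi v\|+\|\Pi(Vv)\|\big).\tag{4}$$

Define $E_N=\langle\phi(H)q,q\rangle+\langle\psi(H)y,y\rangle$. On differentiating, the terms containing $N^\alpha$ cancel:
$$\dot E_N=-2\langle\phi(H)q,F\rangle+\langle(\partial_t\phi(H))q,q\rangle+\langle(\partial_t\psi(H))y,y\rangle.\tag{5}$$

For $h\in C_c^\infty$, write $h(\lambda)=\int\check h(\tau)e^{i\tau\lambda}d\tau$. Duhamel's formula gives the derivative of $H\mapsto h(H)$:
$$Dh(H)[Q]=i\int_{\mathbb R}\int_0^1\tau\check h(\tau)\,e^{i\theta\tau H}Qe^{i(1-\theta)\tau H}\,d\theta\,d\tau.\tag{6}$$
It also gives $[h(H),Q]=Dh(H)[[H,Q]]$. Consequently
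$$\begin{aligned}&\|h(H)-h(H_0)\|\lesssim\|W\|,&&\|[h(H),Q]\|\lesssim\|[H,Q]\|,\\ &\|\partial_th(H)\|\lesssim\|\dot W\|,&&\|\partial_th(H)-Dh(H_0)[\dot W]\|\lesssim\|W\|\|\dot W\|.\end{aligned}\tag{7}$$

In particular, $E_N=\langle\phi(H_0)\Pi w,\Pi w\rangle+O(N^{-2\sigma}\|\Pi w\|^2)$. Hence, for $N_0$ large depending on $R$,
$$\mathcal E:=|1_{|\xi|<N_0}w|_a^2+\sum_{N\ge N_0}N^{2(a-\sigma)}E_N\simeq|w|_a^2,\tag{8}$$
with constants **independent of $R$ and $N_0$**. The time derivative of the first term is $O(N_0^\delta M^2)$.

It therefore suffices to show that $\mathcal E(t)-\mathcal E(0)$ is at most an arbitrarily small multiple of $M^2$, when $N_0$ is large and then $T$ is small.

### Separated frequencies

The function $(1-\Pi)v$ is a sum of pieces $v_K$ with spectrum outside $\mathcal A_2$. Each such spectrum is at distance $\gtrsim\max(N,K)$ from $\mathcal A_1$. Only frequencies $\gtrsim\max(N,K)$ of $V$ contribute to $\Pi_1(Vv_K)$. That part of $V$ has $L^2$ norm $\lesssim\max(N,K)^{-\nu}$, because $V-g'(0)$ is bounded in $H^\nu$.

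These terms will produce the matrix
$$m_{NK}=\frac{N^{a+\delta}K^{-a}}{\max(N,K)^{\nu}}\le\min(N,K)^{\delta-\nu}\left(\frac{\min(N,K)}{\max(N,K)}\right)^{\eta},\tag{9}$$
where $\eta=\min(a+\nu,\nu-\delta-a)>0$.

## 3. Proof of Proposition 4 in case (A)

The functions $u^\theta$ and $u_t^\theta$ are bounded in $H^{1/2+\delta}$ and $H^{1/2+\delta-\alpha}$, respectively. Since $0<\delta<1\le\alpha$, Cauchy–Schwarz in frequency and the chain rule give
$$\|V-V^N\|_\infty\lesssim N^{-\delta},\qquad \|\partial_xV^N\|_\infty\lesssim N^{1-\delta},\qquad \|\partial_tV^N\|_\infty\lesssim N^{\alpha-\delta}=N^{2\sigma}.$$
Thus $\|\dot W\|\lesssim1$, and the last two terms of (5) are $O(\|\Pi w\|^2)$.

Next we show that
$$\|\phi(H)(1-\Pi_1)\|\lesssim N^{-\delta}.\tag{10}$$
Let $\chi(\xi/N)$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $\mathcal A_0$ and supported in $\mathcal A_1$. Its convolution kernel gives
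$$\|[V^N,\chi(D/N)]\|\lesssim N^{-1}\|\partial_xV^N\|_\infty\lesssim N^{-\delta}.$$
Put $Q_1=f(H)$ and $Q_2=1-\chi(D/N)$. Since $f(H_0)Q_2=0$, (7) yields $\|Q_1Q_2\|\lesssim N^{-2\sigma}$ and $\|[Q_1,Q_2]\|\lesssim N^{-\delta}$. Commuting factors,
$$\|Q_1^kQ_2^k\|\le\|Q_1Q_2\|^k+k^2\|[Q_1,Q_2]\|\lesssim N^{-\delta}.$$
As $Q_2^k(1-\Pi_1)=1-\Pi_1$, this proves (10).

By (10), $\|\phi(H)F\|\lesssim\|\Pi_1F\|+N^{-\delta}\|F\|$. With (4) this gives
$$N^{a-\sigma}\|\phi(H)F\|\lesssim N^a\|\Pi v\|+N^a\|\Pi(Vv)\|+N^{a+\delta}\|\Pi_1(V(1-\Pi)v)\|.$$
The first two terms have $\ell^2_N$ norm $O(M)$. For the third, apply Bernstein's inequality to $v_K$ if $K<N$, and to the output if $K>N$. This bounds it by a constant times
$$\sum_Km_{NK}\min(N,K)^{1/2}\,K^a\|v_K\|.$$
Since $\nu\ge\delta+1/2$, (9) and Schur's test show that this also has $\ell^2_N$ norm $O(M)$.

Summing (5) gives $\mathcal E(t)\le\mathcal E(0)+C(R,N_0)TM^2$. Taking $T$ small completes case (A). ∎

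## 4. Proof of Proposition 4 in case (B)

Here $\sigma\ge1/2$, so $\alpha=2\sigma+\delta>1$ and $\delta=1-\sigma-r/2\le1/2$. By case (A) we may assume $1/2<\nu<s_*\le1$.

For $\zeta\in C^1([0,T];L^2)$ with bounded spectrum, put
$$[\zeta]_N=\sup_t\big(\|\zeta\|+N^{-\delta}\|(i\partial_t-\omega)\zeta\|\big).$$
This norm is nonincreasing in $N$. Bounded time-independent multipliers act boundedly on it. The equations give
$$[\beta z_K^\theta]_K\lesssim K^{-\nu},\qquad [w_K]_K\lesssim K^{\sigma-a}M.\tag{11}$$

**Lemma 5.** Let $\zeta_1,\zeta_2$ have spectra in $|\xi|\lesssim N$. Then
$$\|\zeta_1\|_{L^4_TL^\infty_x}\lesssim N^{1/4}[\zeta_1]_N.$$
If the spectra lie in fixed sets at distance $\gtrsim N$, then also
$$\|\zeta_1\zeta_2\|_{L^2_{T,x}}\lesssim[\zeta_1]_N[\zeta_2]_N.$$

*Proof.* By (D), $\omega'(\xi)\to+\infty$ as $\xi\to+\infty$. We can therefore modify $\omega$ on a bounded set to get an even $\omega_0\in C^2(\mathbb R)$ with $\omega_0''\gtrsim\langle\xi\rangle^{\alpha-2}$. Using $\omega_0$ in the definition of $[\cdot]_N$ gives an equivalent norm.

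First consider free waves $e^{-it\omega_0}h$. Van der Corput's lemma bounds the kernel restricted to $|\xi|\lesssim N$ by $C(|t|N^{\alpha-2})^{-1/2}$. The $TT^*$ argument and the Hardy–Littlewood–Sobolev inequality then give the $L^4L^\infty$ estimate with constant $CN^{(2-\alpha)/4}$.

The map $(\xi,\xi')\mapsto(\xi+\xi',\omega_0(\xi)+\omega_0(\xi'))$ is at most two-to-one, by strict convexity. On separated spectra its Jacobian is $\gtrsim N^{\alpha-1}$ in modulus. Plancherel's theorem gives the bilinear estimate for free waves with constant $CN^{(1-\alpha)/2}$.

Now split $[0,T]$ into $O(N^\delta)$ intervals of length at most $N^{-\delta}$. On each, Duhamel's formula and Minkowski's inequality give the same estimates for $\zeta_j$ in terms of $[\zeta_j]_N$. After summation the constants are
$$N^{(2-\alpha+\delta)/4}=N^{(1-\sigma)/2}\le N^{1/4},\qquad N^{(1-\alpha+\delta)/2}=N^{1/2-\sigma}\le1.\qquad∎$$

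By Lemma 5, (11) and Bernstein's inequality,
$$\|u^\theta\|_{L^4_TC^{\nu/2}_x}\lesssim\sum_KK^{\nu/2+1/4-\nu}\lesssim1.\tag{12}$$

**Lemma 6.** Let $\zeta_1,\zeta_2$ have spectra in $\mathcal A_2$, with $[\zeta_j]_N\le1$, and let $h_j\in\{\zeta_j,\bar\zeta_j\}$. For $t\le T$,
$$\Big|\int_0^t\!\!\int(V-V^N)h_1h_2\Big|+N^{-\alpha}\Big|\int_0^t\!\!\int(\partial_tV^N)h_1h_2\Big|\lesssim N^{-\nu}.$$

*Proof.* It suffices to treat a fixed $\theta$. Write $u=u^\theta$ and $z=z^\theta$.

For the second integral, we have $|\partial_tg'(P_{\kappa N}u)|\lesssim|P_{\kappa N}\omega\beta z|$. By (11),
$$[P_{\kappa N}\omega\beta z]_N\lesssim\sum_{K\le N}K^{\alpha-\nu}\lesssim N^{\alpha-\nu}.$$
The spectrum of this function is at distance at least $2\kappa N$ from $\mathcal A_2$. Apply the bilinear estimate to it and $\zeta_1$, and put $\zeta_2$ in $L^2_{T,x}$.

For the first integral, set $u^\sharp=(1-P_{\kappa N})u$ and $\kappa'=\kappa/100$. Both $u^\sharp$ and $(1-P_{\kappa'N})g''(u)$ are $O(N^{-\nu/2}\|u\|_{C^{\nu/2}})$ in $L^\infty_x$. Taylor's formula gives
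$$g'(u)-g'(P_{\kappa N}u)=(P_{\kappa'N}g''(u))\,u^\sharp+O\big(N^{-\nu}\|u\|_{C^{\nu/2}}^2\big).$$
By (12), the remainder contributes $O(N^{-\nu})$.

In the main term only the frequencies $|\xi|\le9\Theta N$ of $u^\sharp$ contribute. We may thus replace $u^\sharp$ by $\operatorname{Re}\zeta_3$, where $[\zeta_3]_N\lesssim N^{-\nu}$. All three $\zeta_j$ have spectra in $\kappa N\le|\xi|\le9\Theta N$.

Split this set into $O(1)$ intervals of length at most $\kappa'N$, and decompose each $\zeta_j$ accordingly. Consider a triple of intervals that contributes, and pick points $\xi_1,\xi_2,\xi_3$ in them. For some choice of signs,
$$|\pm\xi_1\pm\xi_2\pm\xi_3|\le5\kappa'N.$$
If all pairwise distances were at most $3\kappa'N$, the left side would be at least $|\xi_1|-6\kappa'N\ge94\kappa'N$. So two of the intervals are at distance at least $\kappa'N$. Apply the bilinear estimate to those two pieces, put the third in $L^2_{T,x}$, and put $P_{\kappa'N}g''(u)$ in $L^\infty$. ∎

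We now integrate (5). Put $M_N=N^{\sigma-a}M$. By (11), (4) and the bound $\|P_{\kappa N}u^\theta_t\|_\infty\lesssim N^\alpha$,
$$[\Pi w]_N\lesssim M_N,\qquad \|F\|\lesssim N^\delta M_N,\qquad \|\dot W\|\lesssim N^\delta.$$
In (5), replace $\phi(H)$ by $\phi(H_0)$, and replace $\partial_th(H)$ by $Dh(H_0)[\dot W]$ for $h=\phi,\psi$. By (7) the error is $O(N^{\delta-2\sigma}M_N^2)$. This is $O(N^{\delta-\nu}M_N^2)$, since $2\sigma\ge1>\nu$. Three kinds of terms remain.

1. *Terms containing $\dot W$.* The operators $e^{i\tau H_0}$ are unimodular multipliers. By (6), these terms are absolutely convergent superpositions of integrals $N^{-2\sigma}M_N^2\iint(\partial_tV^N)h_1h_2$, with $h_j$ as in Lemma 6. They contribute $O(N^{\delta-\nu}M_N^2)$.

2. *The term containing $V-V^N$.* This is a finite combination of integrals $N^\delta M_N^2\iint(V-V^N)h_1h_2$. It has the same bound.

3. *The term containing $V(1-\Pi)v$.* Apply the bilinear estimate, at scale $\max(N,K)$, to $\beta w_K$ and $\omega\beta\phi(H_0)\Pi w$. Put the relevant part of $V$ in $L^2_{T,x}$. The piece $v_K$ contributes at most
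$$C\max(N,K)^{-\nu}\cdot K^{-a}M\cdot N^{\sigma+\delta}M_N=C\,m_{NK}M_N^2.$$

Let $2\varepsilon=\nu-\delta-\max(a,0)$, which is positive. The definition of $m_{NK}$ gives $\sum_Km_{NK}\lesssim N^{-2\varepsilon}\log N$. Therefore, for every $T\le1$,
$$\sum_{N\ge N_0}N^{2(a-\sigma)}|E_N(t)-E_N(0)|\le C(R)N_0^{-\varepsilon}M^2.\tag{13}$$
Choosing $N_0$ large and then $T$ small proves Proposition 4. ∎

## 5. Proofs of Theorems 1 and 2

By time reversal it suffices to consider $t\ge0$. Let $\nu$ be admissible and put $d=(1-\delta)/2$.

**A priori bounds.** Consider solutions bounded by $R$ in $C([0,T];X^\nu)$, with $T$ small depending on $R$. Since $-\nu<\nu-1<\nu-\delta$, Proposition 4 applies to $w=z^1-z^0$:
$$\sup_t|z^1-z^0|_{\nu-1}\le C_0|z^1(0)-z^0(0)|_{\nu-1}.\tag{14}$$
This proves uniqueness.

Suppose also that $z\in C([0,T];X^s)$, with $\nu\le s\le\nu+d$. Apply Proposition 4 with $z^0=z^1=z$, $w=z_x$ and $a=s-1$. Moreover,
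$$|\omega\beta g(u)|_{s-1}\lesssim\|g(u)\|_{H^\nu}\le C(R)|z|_s,$$
so Duhamel's formula controls $|z|_{s-1}$. Since $|z|_s^2=|z|_{s-1}^2+|z_x|_{s-1}^2$, after decreasing $T$ we get
$$\sup_t|z|_s\le C_1|z(0)|_s,\tag{15}$$
with $C_1$ independent of $R$.

Every number above $\nu$ is admissible. Iterating (15) in time, and in $s$ by steps of at most $d$, gives:

**(P)** For any $s\ge\nu$, any finite $T$, and any solution in $C([0,T];X^s)$, the quantity $\sup_t|z|_s$ is bounded in terms of $T$, $|z(0)|_s$ and $\sup_t|z|_\nu$.

**Smooth data.** Let $z_0\in\bigcap_sX^s$, and replace $\beta$ by $\beta1_{|\xi|\le n}$ in (3). The nonlinearity is then Lipschitz on bounded subsets of each $X^s$, so Picard iteration gives local solutions.

By (15) and a continuity argument, these exist and are bounded in $X^\nu$ on an interval $[0,T]$ depending only on a bound for $|z_0|_\nu$. By (P) and the equation, they and their time derivatives are bounded in every $X^s$, uniformly in $n$.

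By Arzelà–Ascoli, a subsequence converges weakly at each time, and the corresponding functions $u$ converge locally uniformly. We can thus pass to the limit in Duhamel's formula. The limit solves (3) and lies in $\bigcap_sC([0,T];X^s)$.

**General data.** We use frequency envelopes, as in Tao [11]. Given $z_0\in X^\nu$, let $z^{(J)}$ be the solution with data $\sum_{K\le J}(z_0)_K$, and let $z^{(1/2)}=0$. Put
$$\gamma_{JK}=\min(J/K,K/J)^d,\qquad c_J=\sum_K\gamma_{JK}|(z_0)_K|_\nu .$$
The matrix $(\gamma_{JK})$ is bounded on $\ell^2$. On a common time interval, (14) and (15) give
$$|z^{(J)}-z^{(J/2)}|_{\nu-1}\lesssim J^{-1}c_J,\qquad |z^{(J)}-z^{(J/2)}|_{\nu+d}\lesssim J^dc_J.$$
Hence $\sup_t|(z^{(J)}-z^{(J/2)})_K|_\nu\lesssim\gamma_{JK}c_J$. It follows that $z^{(J)}$ converges in $C([0,T];X^\nu)$ to a solution $z$, and that
$$\sup_t|z_K|_\nu\lesssim\sum_J\gamma_{JK}c_J.$$
The right side, as an element of $\ell^2_K$, depends continuously on $z_0\in X^\nu$. So along a convergent sequence of data, the high-frequency tails of the solutions are uniformly small. Together with (14), this gives continuous dependence. The continuation statement follows from (P). Theorem 1 is proved. ∎

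**Theorem 2(a) and (b).** For smooth solutions,
$$\frac d{dt}\|z\|^2=-2\langle\operatorname{Im}z,\omega\beta g(u)\rangle=-2\langle u_t,g(u)\rangle,$$
so $E$ is conserved. Conservation extends by approximation to every admissible $s\ge\sigma$. Since $G\ge0$, we have $|z(t)|_\sigma^2\le E$. In cases (a) and (b) the exponent $\sigma$ is admissible, so Theorem 1 gives global well-posedness.

**Theorem 2(c).** Here $\sigma=1/2$ and $\delta=\rho/2<1/2$. Take $1/2<\nu<\min(s,s_*)$. Consider an interval $[t_0,t_0+T]$ inside the lifespan, with $T\le1$, and let $R$ be the supremum of $|z|_\nu$ on it.

Use (8) and (13) with $w=z_x$ and $a=\nu-1<0$. Then $M\le R$ and $\varepsilon\ge\varepsilon_0:=(1-2\delta)/4>0$.

In §§2 and 4, dependence on $R$ enters through a bounded number of factors. Each is a norm of $z$ or of a polynomial in $u$. So the constant in (13), and the constant in the error term preceding (8), are at most $C_\nu(1+R)^p$, where $p$ depends only on $\deg g$.

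Choose $N_0\simeq C'_\nu(1+R)^{p/\varepsilon_0}$, with $C'_\nu$ large. The energy gives
$$|z|_{\nu-1}^2\le E,\qquad |1_{|\xi|<N_0}z_x|_{\nu-1}^2\le CN_0^{2\nu-1}E.$$
Hence (8) and (13) yield
$$R^2\le C|z(t_0)|_\nu^2+C(1+R)^{p(2\nu-1)/\varepsilon_0}E+\tfrac12R^2,$$
with $C$ independent of $R$ and $T$.

Fix $\nu$ so close to $1/2$ that $p(2\nu-1)\le\varepsilon_0$. Then $R$ is bounded in terms of $|z(t_0)|_\nu$ and $E$ alone. Thus $|z|_\nu$ is bounded on bounded time intervals, and Theorem 1 applies. ∎

## 6. Proof of Theorem 3

We make the dispersion relation constant near finitely many frequencies, so that quadratic resonances carry the energy through $m$ scales. Auxiliary notation in this section is independent of §§2–5.

### Step 1. The frequencies

Put $\mu_j=2^{j/\alpha}$ and $n_j=\lfloor2j/\alpha\rfloor$ for $j\ge0$. Since $1\le\alpha<2$, we have $n_j-n_{j-1}\in\{1,2\}$. Let $\iota:\mathbb Z[i]\to\mathbb R$ be the injective additive map $\iota(p+iq)=p+\sqrt2q$. Define
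$$\Sigma_j=\iota\big((1+i)^{n_j}\{\pm1,\pm i\}\big),\qquad \Sigma_{-1}=\emptyset.$$
These sets are disjoint and symmetric. For $j\ge0$, $\Sigma_j$ equals $2^k\{\pm1,\pm\sqrt2\}$ or $2^k\{\pm1\pm\sqrt2\}$, with $2^k\simeq\mu_j$.

Set $e_0=0$. For $j\ge1$, set $e_j=2$ if $n_j-n_{j-1}=1$, and $e_j=1$ otherwise. Two perpendicular units of $\mathbb Z[i]$ sum to a unit times $1+i$. Two equal units sum to a unit times $(1+i)^2$. Consequently each $\xi\in\Sigma_j$ has exactly

- $e_j$ ordered representations $\xi'+\xi''$ with $\xi',\xi''\in\Sigma_{j-1}$;
- $e_{j+1}$ representations $\xi'-\xi''$ with $\xi'\in\Sigma_{j+1}$ and $\xi''\in\Sigma_j$.

Up to dilation by powers of $2$, only finitely many triples $(\Sigma_{j-1},\Sigma_j,\Sigma_{j+1})$ occur. We can therefore fix $h>0$ such that the intervals
$$I_\xi=[\xi-3h\mu_j,\xi+3h\mu_j],\qquad \xi\in\Sigma_j,\ j\ge0,$$
are disjoint, have length at most $|\xi|$, and satisfy
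$$I_\xi\cap\big((\Sigma_{j-1}+\Sigma_{j-1})\cup(\Sigma_{j+1}-\Sigma_j)\big)=\{\xi\}.\tag{16}$$

### Step 2. The symbols

Take an even smooth function $0\le\vartheta\le1$ that equals $1$ on $[-1,1]$, vanishes outside $(-2,2)$, and is real analytic on $(1,2)$. Define
$$\lambda_m(\xi)=|\xi|+\sum_{j=0}^m\sum_{\xi'\in\Sigma_j}\vartheta\Big(\frac{\xi-\xi'}{h\mu_j}\Big)(\mu_j-|\xi|).$$
Uniformly in $m$, we have $\lambda_m\simeq|\xi|$ and $|\partial^k\lambda_m|\le C_k|\xi|^{1-k}$ for $\xi\ne0$. On the *plateaus* $\operatorname{dist}(\xi,\Sigma_j)\le h\mu_j$, $j\le m$, we have $\lambda_m=\mu_j$. Off the plateaus, $\lambda_m$ is piecewise analytic and nonconstant, so its level sets there have measure zero.

We will choose large numbers $N_m$ with $N_{m+1}>N_m^4$. Put $\lambda(\xi)=N_m\lambda_m(\xi/N_m)$ for $N_m^{1/2}\le|\xi|\le N_m^2$, $m\ge1$, and $\lambda(\xi)=|\xi|$ elsewhere. For $|\xi|\ge2$, set
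$$b=\lambda^{\alpha+\delta}/\xi^2,\qquad l=(\lambda^{2\alpha}-\lambda^{\alpha+\delta})/\xi^2 .$$
Extend both to smooth positive even functions on $\mathbb R$. They are elliptic symbols in $S^{-r}_{1,0}$ and $S^\rho_{1,0}$, with bounds independent of the choice of the large numbers $N_m$.

Put $\tilde\omega=|\xi|\sqrt{l+b}$, $\gamma=\xi^2b/\tilde\omega$ and $Z=u+i\tilde\omega^{-1}u_t$. Then $\|Z\|_{H^s}\simeq|z|_s$, and (1) reads
$$iZ_t=\tilde\omega Z+\gamma(u^2+u^3),\qquad u=\operatorname{Re}Z.$$
For $|\xi|\ge2$ we have $\tilde\omega=\lambda^\alpha$ and $\gamma=\lambda^\delta$.

Fix $m$ and write $N=N_m$. For $0<A\le1$, substitute $Z(t,x)=AY(AN^\delta t,Nx)$. This gives
$$iY_\tau=\Lambda\Omega Y+\Gamma\mathcal N(Y),\qquad \mathcal N(Y)=(\operatorname{Re}Y)^2+A(\operatorname{Re}Y)^3,\tag{17}$$
where
$$\Lambda=N^{2\sigma}/A,\qquad \Omega(\xi)=N^{-\alpha}\tilde\omega(N\xi),\qquad \Gamma(\xi)=N^{-\delta}\gamma(N\xi).$$
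We have $0\le\Gamma\le C\langle\xi\rangle^\delta$ uniformly. On $N^{-1/2}\le|\xi|\le N$, we have $\Omega=\lambda_m^\alpha$ and $\Gamma=\lambda_m^\delta$.

### Step 3. The resonant system

Let $p_0,\dots,p_m$ solve
$$\dot p_j=\tfrac14\mu_j^\delta\big(e_jp_{j-1}^2-2e_{j+1}p_jp_{j+1}\big),\qquad p_{-1}=p_{m+1}=0,\tag{18}$$
with initial value $(1,0,\dots,0)$. Since $\mu_j^{2\sigma+\delta}=2^j$, the derivative of $\sum_j\mu_j^{2\sigma}p_j^2$ telescopes to zero. The solution is therefore global, with all derivatives bounded.

If a function has a finite limit at $+\infty$ and a bounded second derivative, its derivative tends to zero. The function $p_m$ is nondecreasing and bounded, so $\dot p_m\to0$, and hence $p_{m-1}\to0$. If $p_j\to0$ with $j\ge1$, then $\dot p_j\to0$, and (18) gives $p_{j-1}\to0$. Thus, as $\tau\to\infty$,
$$p_j\to0\quad(j<m),\qquad p_m\to\mu_m^{-\sigma}.$$

Fix $0\le\varphi\in C_c^\infty$ with $\|\varphi\|=1$. By dominated convergence, we can choose $T=T_m$ such that
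$$\tfrac12\mu_m^{2(s-\sigma)}\le\sum_j\mu_j^{2s}\|\varphi\,p_j(T\varphi)\|^2\le2\mu_m^{2(s-\sigma)}\qquad\text{for all }s\in[\tfrac12,\tfrac32].\tag{19}$$

For $0<\epsilon<1$, the functions $a_j^0(\tau,x)=\varphi(\epsilon x)\,p_j(\tau\varphi(\epsilon x))$ solve (18) at each $x$. Let $a_j$ be the Fourier restriction of $a^0_j$ to $[-h/2,h/2]$; it is real. On $[0,T]$, with constants depending only on $m$ and $T$,
$$\|\hat a_j\|_{L^1}\le\|\hat a_j^0\|_{L^1}\le C,\qquad \|a_j-a_j^0\|+\|\partial_\tau(a_j-a_j^0)\|\le C\epsilon^{1/2}.$$
The second bound holds because $\partial_xa_j^0$ and $\partial_x\partial_\tau a_j^0$ are $O(\epsilon^{1/2})$ in $L^2$. So the $a_j$ solve (18) up to an error $O(\epsilon^{1/2})$ in $L^2$. Define
$$U=i\sum_{j=0}^m\sum_{\xi\in\Sigma_j}a_j(\tau,x)\,e^{i(\xi x-2^j\Lambda\tau)}.$$

### Step 4. An exact solution close to $U$

**Lemma 7.** Fix $m$ and $T$. If $\epsilon$ is small enough, and then $N$ is large enough and $A$ is small enough, (17) has a solution $Y\in\bigcap_kC([0,T];H^k)$ with
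$$Y(0)=U(0),\qquad \sup_\tau\|Y-U\|_{H^2}\le1.$$
The thresholds do not depend on $N_{m'}$ for $m'\ne m$.

*Proof.* Define the residual and its Duhamel integral by
$$\mathcal R=iU_\tau-\Lambda\Omega U-\Gamma\mathcal N(U),\qquad \mathcal J(\tau)=i\int_0^\tau e^{-i\Lambda\Omega(\tau-\tau')}\mathcal R(\tau')\,d\tau'.$$
Both have spectrum in a compact set depending only on $m$. We claim that
$$\sup_\tau\|\mathcal J\|\le C\epsilon^{1/2}+o(1)\qquad(N\to\infty,\ A\to0,\ \epsilon\text{ fixed}).\tag{20}$$

The cubic term is $O_\epsilon(A)$ in $L^2$. Expand the quadratic term as $\frac14(U^2+2U\bar U+\bar U^2)$. It is a finite combination of terms
$$a_{j'}a_{j''}\,e^{i(\xi_*x-k\Lambda\tau)},\qquad k\in\mathbb Z,$$
each with spectrum in $[\xi_*-h,\xi_*+h]$. The value $k=2^j$ arises only as $2^{j-1}+2^{j-1}$ or as $2^{j+1}-2^j$.

Call a term *resonant* if $k=2^j$ and $\xi_*\in\Sigma_j$ for some $j\le m$. By the counts in Step 1, the total resonant coefficient at each $\xi_*\in\Sigma_j$ is
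$$\tfrac14\big(-e_ja_{j-1}^2+2e_{j+1}a_ja_{j+1}\big).$$
On the corresponding plateau, $\Gamma=\mu_j^\delta$ and $\Omega=2^j$. The matching coefficient of $iU_\tau-\Lambda\Omega U$ is $-\partial_\tau a_j$. By (18), these contributions to $\mathcal R$ cancel up to $O(\epsilon^{1/2})$.

For a nonresonant term, $\lambda_m^\alpha\ne k$ almost everywhere on $[\xi_*-h,\xi_*+h]$. Indeed, equality on a set of positive measure would require $k=2^j$ and the interval to meet a plateau around $\Sigma_j$. By (16), this forces $\xi_*\in\Sigma_j$.

Fix $\eta>0$. On the part of the interval where $|\xi|\ge\eta$ and $|\lambda_m^\alpha-k|\ge\eta$, we have $\Omega=\lambda_m^\alpha$ for large $N$. One integration by parts in $\tau'$ bounds its contribution to $\mathcal J$ by $O_\epsilon(1/(\eta\Lambda))$. The remaining part has measure tending to zero with $\eta$, and the Fourier transform of the integrand is $O_\epsilon(1)$ there. Since $\Lambda\to\infty$, (20) follows.

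Now write $Y=U+\mathcal J+Q$. Equation (17) becomes
$$iQ_\tau=\Lambda\Omega Q+\Gamma\big[\mathcal N(U+\mathcal J+Q)-\mathcal N(U)\big],\qquad Q(0)=0.$$
First replace $\Gamma$ in this equation by $\Gamma1_{|\xi|\le n}$. It is then an ordinary differential equation for $L^2$ functions with spectrum in $[-n,n]$. Use the time-dependent norms
$$\|Q\|_*=\|e^{(2-\tau/T)|D|}Q\|_{H^2},\qquad \|Q\|_{**}=\|\langle D\rangle^{\delta/2}Q\|_* .$$

By Young's inequality, multiplication by $U$ or $\bar U$ is bounded in both norms, uniformly in $\epsilon$. This uses only that $\hat U$ has fixed compact support and bounded $L^1$ norm. Young's inequality also gives
$$\|Q_1Q_2\|_*\lesssim\|Q_1\|_*\|Q_2\|_*,\qquad \|Q_1Q_2\|_{**}\lesssim\|Q_1\|_{**}\|Q_2\|_*+\|Q_1\|_*\|Q_2\|_{**}.$$
So, as long as $\|Q\|_*\le1$ and $\|\mathcal J\|\le1$,
$$\|\mathcal N(U+\mathcal J+Q)-\mathcal N(U)\|_{**}\le C(\|Q\|_{**}+\|\mathcal J\|).$$
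Since $\Omega$ is real and $\Gamma\lesssim\langle\xi\rangle^\delta$, it follows that
$$\frac d{d\tau}\|Q\|_*^2\le-\frac2T\||D|^{1/2}Q\|_*^2+C\|Q\|_{**}^2+C\|\mathcal J\|^2\le C'\big(\|Q\|_*^2+\|\mathcal J\|^2\big).$$
The last step uses $C\langle\xi\rangle^\delta\le\frac2T|\xi|+C'$, which holds because $\delta<1$. The constants depend only on $m$ and $T$.

By (20), Gronwall's inequality and a continuity argument, $Q$ exists on $[0,T]$ and satisfies $\|Q\|_*\le C''\sup_\tau\|\mathcal J\|$, uniformly in $n$. This bounds every Sobolev norm of $Q$. Letting $n\to\infty$ by the compactness argument of §5 gives the solution. The bound on $Y-U=\mathcal J+Q$ follows from (20). ∎

### Step 5. Conclusion

In this step, the constants in $\simeq$ are independent of $m$ and of $s\in[1/2,3/2]$.

The summands of $U$ have disjoint spectra, located at $|\xi|\simeq\mu_j$. Choose $\epsilon=\epsilon_m$ small enough for Lemma 7, and so small that errors of size $O(1)$ are negligible against $\mu_m^{-\sigma}\epsilon^{-1/2}$. Then (19) and Lemma 7 give
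$$\|Y(0)\|_{H^s}\simeq\epsilon^{-1/2},\qquad \|Y(T)\|_{H^s}\simeq\mu_m^{s-\sigma}\epsilon^{-1/2},$$
and the same estimates hold in $\dot H^s$. At corresponding times,
$$AN^{s-1/2}\|Y\|_{\dot H^s}\le\|Z\|_{H^s}\le AN^{s-1/2}\|Y\|_{H^s}.$$

Take
$$A=\epsilon_m^{1/2}\mu_m^{(\sigma-s)/2}N_m^{1/2-s},\qquad t_m=\frac{T_m}{AN_m^\delta}=T_m\,\epsilon_m^{-1/2}\mu_m^{(s-\sigma)/2}N_m^{s-s_*}.$$
Choose the $N_m$ inductively, so large that Lemma 7 applies and $t_m\le1/m$ for every $s\in[\frac12+\frac1m,\,s_*-\frac1m]$. This fixes $l$ and $b$ independently of $s$.

For each $s\in(1/2,s_*)$ and all large $m$, we obtain smooth solutions with
$$|z_m(0)|_s\simeq\mu_m^{(\sigma-s)/2},\qquad |z_m(t_m)|_s\simeq\mu_m^{(s-\sigma)/2}.$$
Since $\mu_m\to\infty$, this proves the theorem for $s>\sigma$. For $s<\sigma$, use the time-reversed solutions $\overline{z_m(t_m-t)}$. ∎
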